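\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[square,comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lp}{\mathrm{LP}}
\newcommand{\rhopath}{\rho_{\textnormal{ATSPP}}}
\newcommand{\rhoatsp}{\rho_{\textnormal{ATSP}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The asymmetric traveling salesman path LP \\ has integrality ratio at most $\rhoatsp+2\ln\rhoatsp+1.16$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rhoatsp$ and $\rhopath$ be the integrality ratios of the standard LP relaxations of the asymmetric traveling salesman problem and of its path version. We prove
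\[
\rhopath\ \le\ \rhoatsp+2H(\rhoatsp-1),
\]
where $H$ interpolates the harmonic numbers linearly. The right-hand side is at most $2\rhoatsp$ and at most $\rhoatsp+2\ln\rhoatsp+1.16$. The best relation known before was $\rhopath\le 4\rhoatsp-3$, due to K\"ohne, Traub, and Vygen.

The proof rests on a merging theorem: $k$ walks from $s$ to $t$ that together visit all vertices can be turned into $k-1$ such walks at an extra cost of at most $\frac{2}{k-1}$ times the LP value. This factor is best possible for every $k$.

The same argument improves the polynomial-time approximation ratio for the problem with $m$ walks from $s$ to $t$ from $O(m)$ to $O(\log m)$. It also determines, up to an additive constant, the integrality ratio of the path LP with relaxed cut constraints.
\end{abstract}

\section{Introduction}

An instance of the asymmetric traveling salesman path problem (ATSPP) consists of a digraph $G=(V,E)$ with costs $c:E\to\mathbb{R}_{\ge0}$ and two distinct vertices $s$ and $t$. The task is to find a cheapest \emph{$s$-$t$-tour}, that is, a walk from $s$ to $t$ on which every vertex appears. Vertices and edges may be repeated, and an edge is paid for each time it is used. Asking instead for a closed walk through all vertices (a \emph{tour}) gives the asymmetric traveling salesman problem (ATSP).

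\citet{STV20} showed that the standard LP relaxation of ATSP can be rounded at the loss of a constant factor. Their constant was reduced by \citet{TV22,TV25}, by \citet{Vyg26}, and most recently by \citet{HY26}, who reach $R_*+\epsilon$ for every $\epsilon>0$, where $R_*\approx12.2604$.

To carry such results over to paths, one would like a reduction that does not look inside the algorithm for tours. For approximation ratios, \citet{FS07} gave one that loses a factor $2+\epsilon$, and \citet{Li26} recently brought the loss down to an additive $\epsilon$. Both use dynamic programming and compare with an optimum $s$-$t$-tour, so they do not bound the integrality ratio. For integrality ratios, the best reduction so far is that of \citet*{KTV20}, which loses a factor of up to four. Whether any loss is necessary is Open Problem~9.25 of \citet{TV25}; see also Section~10 of \citet{Li26}. Here we replace the multiplicative loss by an additive one that is logarithmic in the integrality ratio for ATSP.

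\subsection{The linear programming relaxation}

For $U\subseteq V$, let $\delta^+(U)$ and $\delta^-(U)$ be the sets of edges leaving and entering $U$, and let $\delta(U)$ be their union. For $x\in\mathbb{R}^E$ and $F\subseteq E$, put $x(F):=\sum_{e\in F}x_e$ and $c(x):=\sum_{e\in E}c(e)x_e$. It will be useful to let the amount of flow from $s$ to $t$ be a real parameter $\beta\ge1$:
\begin{equation}\label{eq:pathlp}
\begin{aligned}
\min\ c(x)\quad\text{s.t.}\quad
x(\delta^+(v))-x(\delta^-(v))&=
\begin{cases}\beta&\text{if }v=s\\ -\beta&\text{if }v=t\\ 0&\text{otherwise}\end{cases}
&&\text{for }v\in V\\
x(\delta(U))&\ge2&&\text{for }\emptyset\ne U\subseteq V\setminus\{s,t\}\\
x_e&\ge0&&\text{for }e\in E.
\end{aligned}
\end{equation}
The standard relaxation of ATSPP is the case $\beta=1$. We write $\lp$ for its optimum value. Its integrality ratio $\rhopath$ is the supremum, over all instances with $0<\lp<\infty$, of the cost of a cheapest $s$-$t$-tour divided by $\lp$. In the same way, $\rhoatsp$ is the integrality ratio of
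\begin{equation}\label{eq:tourlp}
\begin{aligned}
\min\ c(x)\quad\text{s.t.}\quad
x(\delta^+(v))-x(\delta^-(v))&=0&&\text{for }v\in V\\
x(\delta(U))&\ge2&&\text{for }\emptyset\ne U\subsetneq V\\
x_e&\ge0&&\text{for }e\in E.
\end{aligned}
\end{equation}

The early upper bounds on $\rhopath$ grew with $n=|V|$: they were $O(\sqrt n)$ by \citet{NR08}, $O(\log n)$ by \citet{FSS13}, and $O(\log n/\log\log n)$ by \citet{FGS16}. The first constant bound came from the last inequality in
\[
2\ \le\ \rhoatsp\ \le\ \rhopath\ \le\ 4\rhoatsp-3 .
\]
The first inequality is due to \citet{CGK06}, and the other two are in \citet{KTV20}. Later bounds on $\rhopath$ were obtained by adapting specific algorithms for ATSP to paths: $17$ by \citet{TV25}, $15$ by \citet{Vyg26}, and $R_*$ by \citet{HY26}.

\subsection{Our results and techniques}

Let $H(q):=1+\frac12+\dots+\frac1q$ for integers $q\ge1$, let $H(0):=0$, and extend $H$ linearly between consecutive integers. Our main result (Theorem~\ref{thm:main}) is
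\[
\rhopath\ \le\ \rhoatsp+2H(\rhoatsp-1)\ \le\ \min\bigl\{\,2\rhoatsp,\ \rhoatsp+2\ln\rhoatsp+1.16\,\bigr\}.
\]
This is strictly smaller than $4\rhoatsp-3$ for every possible value of $\rhoatsp$:
\begin{center}
\begin{tabular}{l|ccccc}
$\rhoatsp$ & 2 & 3 & 4 & 5 & 7\\ \hline
bound of \citet{KTV20} & 5 & 9 & 13 & 17 & 25\\
Theorem~\ref{thm:main} (rounded up) & 4 & 6 & 7.67 & 9.17 & 11.9
\end{tabular}
\end{center}
The theorem improves the relation between the two ratios. It does not decide whether they are equal, and it does not by itself lower the numerical bound $R_*$, which is currently the same for both. However, any proof of $\rhoatsp\le7.2$ would now also lower the bound for paths, whereas the earlier relation needed $\rhoatsp<3.82$.

Our first step is taken from \citet{FS07} and \citet{KTV20}. We add a connection from $t$ back to $s$, take a tour of the resulting instance, and cut it into some number $k$ of $s$-$t$-walks. \citet{KTV20} merge these walks at an extra cost of $3(k-1)\lp$, using an optimum dual solution with laminar support. We pay only $2H(k-1)\lp$. More precisely, we remove one walk at a time, and the step from $k$ to $k-1$ walks costs at most $\frac{2}{k-\beta}\,c(x)$ for any feasible solution $x$ of \eqref{eq:pathlp} with $\beta<k$ (Theorem~\ref{thm:merge}). So the more walks there are, the cheaper it is to remove one.

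Like these two papers, we cut the walks into pieces and reconnect the pieces. What is new is how the cuts are chosen and how the connections are paid for. In Section~\ref{sec:ratio} we choose them along an augmenting path in a digraph made of $k$ copies of $G$. In Section~\ref{sec:length} we bound the length of this path by the familiar method of integrating over distance levels (which \citet{Li26} also uses, for a different purpose). The main point is that at every level the search exhibits $k$ disjoint nonempty vertex sets. Their cut constraints force at least $k-\beta$ units of $x$ across that level. On the other hand, each edge is charged at most twice its cost, although it has $k$ copies.

Section~\ref{sec:further} contains two applications with $\beta>1$. The first is to covering all vertices by $m$ walks from $s$ to $t$, where we improve the $O(m)$-approximation of \citet{CT26} to $O(\log m)$. The second is to the path LP in which the cut constraints are weakened by a factor $\lambda>\frac12$. We show that its integrality ratio is $\frac{2}{2\lambda-1}+O(1)$, which sharpens both the upper and the lower bound of \citet{FS22}.

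\section{Preliminaries}

We fix an instance $(G,c,s,t)$ and abbreviate $[k]:=\{1,\dots,k\}$.

\begin{definition}
For an integer $k\ge1$, a \emph{$k$-cover} is a family of $k$ walks from $s$ to $t$ such that every vertex of $G$ lies on at least one of them. Its cost is the sum of the costs of the walks. For a real number $\beta\ge1$, a \emph{fractional $\beta$-cover} is a feasible solution of \eqref{eq:pathlp}.
\end{definition}

A $1$-cover is an $s$-$t$-tour. By flow conservation, every fractional $\beta$-cover $x$ satisfies
\begin{align}
x(\delta^+(U))&\ \ge\ 1&&\text{for }\emptyset\ne U\subseteq V\setminus\{s,t\},\label{eq:out}\\
x(\delta^-(T))-x(\delta^+(T))&\ =\ \beta&&\text{for }\{t\}\subseteq T\subseteq V\setminus\{s\}.\label{eq:net}
\end{align}

Throughout, $\alpha\ge1$ is a constant such that every instance of ATSP for which \eqref{eq:tourlp} is feasible has a tour of cost at most $\alpha$ times the value of \eqref{eq:tourlp}. We may take $\alpha=\rhoatsp$. (If the value is zero, then the edges of cost zero form a strongly connected spanning subgraph, so there is a tour of cost zero.) We call $\alpha$ \emph{algorithmic} if such a tour can be found in polynomial time. By Theorem~1.1 of \citet{HY26}, every $\alpha>R_*=6+\sqrt2+\sqrt{15+6\sqrt2}$ is algorithmic, for example $\alpha=12.27$.

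We need two elementary properties of $H$.

\begin{proposition}\label{prop:H}
For all real numbers $r\ge1$ and $z\ge1$,
\begin{enumerate}[(i)]
\item $H(z-1)\le H(r-1)+(z-r)/\lfloor r\rfloor$, and
\item $H(z-1)\le\min\{z/2,\ \ln z+0.58\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each integer $q\ge1$, the function $z\mapsto H(z-1)$ has slope $1/q$ on $[q,q+1]$. Hence it is concave, and (i) says that it lies below a supporting line at $r$. Taking $r=2$ gives $H(z-1)\le z/2$. On the positive integers, $H(z-1)-\ln z$ increases to Euler's constant, which is less than $0.58$. The resulting inequality extends to real $z$ because $H$ is linear between consecutive integers and the logarithm is concave.
\end{proof}

\section{Bounding the integrality ratio by augmenting paths}\label{sec:ratio}

We begin by using a tour to obtain a cheap cover with few walks. The construction is that of \citet{FS07}, as applied to LP solutions by \citet{KTV20}. We leave the price $\gamma$ of the return connection as a parameter.

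\begin{lemma}\label{lem:feedback}
Let $x$ be a fractional $\beta$-cover and $\gamma\ge0$. Then for some $k\ge1$ there is a $k$-cover whose cost $L$ satisfies
\[
L+\gamma k\ \le\ \alpha\,\bigl(c(x)+\gamma\beta\bigr).
\]
If $\alpha$ is algorithmic, such a cover can be found in polynomial time.
\end{lemma}

\begin{proof}
Extend $G$ by a vertex $w$, an edge $(t,w)$ of cost $\gamma$, and an edge $(w,s)$ of cost zero. Giving both edges the value $\beta$ extends $x$ to a circulation $x'$ of cost $c(x)+\gamma\beta$.

To check the cut constraints of \eqref{eq:tourlp}, it suffices to consider the side $U$ of a cut that does not contain $w$. If $U$ contains neither $s$ nor $t$, the constraint is part of \eqref{eq:pathlp}. Otherwise a new edge enters or leaves $U$, and $x'(\delta(U))\ge2\beta\ge2$ because $x'$ is a circulation.

Hence the extended graph has a tour of cost at most $\alpha(c(x)+\gamma\beta)$. Let $k\ge1$ be the number of its visits to $w$. Removing $w$ saves $\gamma k$ and leaves a $k$-cover.
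\end{proof}

The cost of merging will be a concave function of $k$. We therefore choose $\gamma$ to be its slope at $k=\alpha\beta$.

\begin{lemma}\label{lem:price}
Let $x$ be a fractional $\beta$-cover. Then for some $k\ge1$ there is a $k$-cover whose cost $L$ satisfies
\[
L+2H(k-1)\,c(x)\ \le\ \bigl(\alpha+2H(\alpha\beta-1)\bigr)\,c(x).
\]
If $\alpha$ is algorithmic, such a cover can be found in polynomial time.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:feedback} with $\gamma:=2c(x)/\lfloor\alpha\beta\rfloor$ yields a $k$-cover with $L\le\alpha\,c(x)-\gamma(k-\alpha\beta)$. Proposition~\ref{prop:H}(i) with $z=k$ and $r=\alpha\beta$ gives
\[
2H(k-1)\,c(x)\ \le\ 2H(\alpha\beta-1)\,c(x)+\gamma(k-\alpha\beta).
\]
Add the two inequalities.
\end{proof}

Next we describe how to remove one walk. Let $k\ge2$ and let $P_1,\dots,P_k$ be a $k$-cover. Write the vertex sequence of $P_i$ as
\[
s=v^i_0,\ v^i_1,\ \dots,\ v^i_{n_i}=t .
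\]
The idea is as follows. We extend one walk beyond its end until it meets another walk $P_i$ in a vertex $v^i_h$, and we let it take over the rest of $P_i$. Now $P_i$ stops at $v^i_{h-1}$, so we extend it from there until it can take over the rest of some other walk, and so on. Once the walk being extended reaches $s$, it can take over a whole walk, and the number of walks drops by one.

We search for such a sequence of steps in an auxiliary digraph with node set $V\times[k]$. We call $V\times\{i\}$ \emph{layer $i$}; being in this layer means that walk $i$ is the next one to be cut. Initially every layer contains a copy of $G$ with the costs $c$, and there are no other edges. We run Dijkstra's algorithm from the sources $(t,1),\dots,(t,k)$, each with label zero, until all nodes with finite label have been scanned. During the run we insert edges by the following rule.

\begin{quote}
\textbf{Switching rule.} When a node $(v,i)$ is selected for scanning and $v$ lies on $P_i$, let $h$ be the smallest index with $v^i_h=v$. If $h\ge1$ and none of the nodes $(v^i_0,i),\dots,(v^i_{h-1},i)$ has been scanned, insert an edge of cost zero from $(v,i)$ to $(v^i_{h-1},j)$ for every $j\in[k]\setminus\{i\}$. These edges are relaxed together with the other edges leaving $(v,i)$. We call them \emph{switch edges} of \emph{position} $h$.
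\end{quote}

Let $D$ be the final digraph. Each edge of $D$ is present when its tail is scanned, so the run is also an ordinary run of Dijkstra's algorithm on $D$. Let $d_i(v)\in[0,\infty]$ be the distance in $D$ from the set of sources to $(v,i)$. The reachable nodes are scanned in order of nondecreasing distance. Moreover, the predecessor edges provide a shortest path to each reachable node, and the nodes of this path were scanned in the order in which they appear on it. Define
\[
\mu\ :=\ \min_{i\in[k]}d_i(s).
\]

\begin{lemma}\label{lem:augment}
Let $L$ be the cost of $P_1,\dots,P_k$. If $\mu$ is finite, then we can find in polynomial time a $(k-1)$-cover of cost at most $L+\mu$.
\end{lemma}

\begin{proof}
Let $Q$ be the path of predecessor edges from a source to a copy of $s$ at distance $\mu$. This is our augmenting path.

For each $i$, the switch edges by which $Q$ leaves layer $i$ have strictly decreasing positions. Indeed, suppose that one of position $h$ comes before one of position $h'$. Their tails $(v^i_h,i)$ and $(v^i_{h'},i)$ are distinct, so $h\ne h'$. The first tail was scanned before the second, so the switching rule excludes $h<h'$.

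We traverse $Q$ and maintain walks $W_1,\dots,W_k$ in $G$, all starting at $s$, and an index $o\in[k]$. When we are at the node $(v,i)$, the following will hold.
\begin{enumerate}[(a)]
\item We have $o\ne i$. The walk $W_o$ ends at $v$, and all other walks end at $t$.
\item Every vertex of $G$ lies on one of the walks.
\item For each $j\in[k]$, the walk $W_j$ begins with the first $\ell_j$ edges of $P_j$. Here $\ell_j=n_j$ if we have not yet left layer $j$ by a switch edge, and otherwise $\ell_j=h-1$, where $h$ is the position of the most recent such edge.
\end{enumerate}
At the first node $(t,i)$ of $Q$, we set $W_j:=P_j$ for all $j$ and choose any $o\ne i$.

If the next edge of $Q$ lies within a layer, we append the corresponding edge of $G$ to $W_o$. This preserves (a)--(c).

Otherwise it is a switch edge of some position $h$, leading from $(v^i_h,i)$ to $(v^i_{h-1},j)$. Since positions decrease, we have $h\le\ell_i$. So by (c), the $h$-th edge of $W_i$ leads from $v^i_{h-1}$ to $v^i_h$. We delete this edge from $W_i$. By (a), the part of $W_i$ after it is a walk from $v^i_h$ to $t$, possibly without edges, and $W_o$ ends at $v^i_h$. We move this part from $W_i$ to the end of $W_o$. Now $W_o$ ends at $t$, and $W_i$ consists of the first $h-1$ edges of $P_i$. No vertex has been lost. We set $o:=i$. As $j\ne i$, properties (a)--(c) hold again.

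At the last node $(s,i)$ of $Q$, the walk $W_o$ ends at $s$, and $o\ne i$. Replacing $W_o$ and $W_i$ by their concatenation gives a $(k-1)$-cover. The only edges added in the whole process correspond to the edges of $Q$ within the layers, and these cost $\mu$ in total.
\end{proof}

\section{Bounding the length of the augmenting path}\label{sec:length}

We keep the notation of the previous section and show that $\mu\le\frac{2}{k-\beta}\,c(x)$ for every fractional $\beta$-cover $x$ with $\beta<k$. The first observation is that the $k$ layers have almost the same distance labels.

\begin{lemma}\label{lem:twovalues}
For every $v\in V$, at least $k-1$ of the numbers $d_1(v),\dots,d_k(v)$ are equal to their minimum. In particular, these numbers take at most two different values.
\end{lemma}

\begin{proof}
Let $d_i(v)$ be the minimum, which we may assume to be finite. Consider a shortest path in $D$ from the sources to $(v,i)$. If it contains no switch edge, then it has a copy in every layer, and all $k$ numbers are equal.

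Otherwise, let its last switch edge lead from layer $j$ to the node $(u,i)$. The switching rule inserted edges from the same tail to $(u,i')$ for all $i'\ne j$. So the part of the path after this edge can be moved to any layer $i'\ne j$ without changing the cost. Hence $d_{i'}(v)\le d_i(v)$ for all $i'\ne j$.
\end{proof}

For a level $\theta\ge0$ and $i\in[k]$, define
\begin{align*}
T^\theta\ &:=\ \{v\in V:\ d_j(v)\le\theta\text{ for all }j\in[k]\},\\
A^\theta_i\ &:=\ \{v\in V:\ d_i(v)>\theta,\text{ and }d_j(v)\le\theta\text{ for all }j\in[k]\setminus\{i\}\}.
\end{align*}
For fixed $\theta$, these $k+1$ sets are pairwise disjoint.

\begin{lemma}\label{lem:sets}
Let $0\le\theta<\mu$. Then $t\in T^\theta$ and $s\notin T^\theta$, and each of $A^\theta_1,\dots,A^\theta_k$ is a nonempty subset of $V\setminus\{s,t\}$.
\end{lemma}

\begin{proof}
We have $d_j(t)=0\le\theta<d_j(s)$ for all $j$. Thus $t\in T^\theta$, and since $k\ge2$, the vertex $s$ belongs to none of the $k+1$ sets.

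Fix $i$, and let $h$ be the smallest index with $d_i(v^i_h)\le\theta$. It exists because $P_i$ ends at $t$, and $h\ge1$ because $P_i$ starts at $s$. By the choice of $h$, the nodes $(v^i_0,i),\dots,(v^i_{h-1},i)$ all have distance greater than $\theta$. So they differ from $(v^i_h,i)$, and none of them was scanned before it. The switching rule therefore inserted edges of cost zero from $(v^i_h,i)$ to $(v^i_{h-1},j)$ for all $j\ne i$. It follows that $d_j(v^i_{h-1})\le\theta$ for all $j\ne i$, and hence $v^i_{h-1}\in A^\theta_i$.
\end{proof}

The LP enters only in the next lemma.

\begin{lemma}\label{lem:length}
If $x$ is a fractional $\beta$-cover and $\beta<k$, then $\mu\le\frac{2}{k-\beta}\,c(x)$. In particular, $\mu$ is finite.
\end{lemma}

\begin{proof}
For $\theta\ge0$, let
\[
E^\theta\ :=\ \{(u,v)\in E:\ d_j(u)\le\theta<d_j(v)\text{ for some }j\in[k]\}.
\]
We bound $\int_0^\mu x(E^\theta)\,d\theta$ from both sides.

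Let $0\le\theta<\mu$. Every edge leaving $T^\theta$ belongs to $E^\theta$. So does every edge $(u,v)$ with $u\in A^\theta_i$ and $v\notin A^\theta_i\cup T^\theta$: for such an edge there is a $j\ne i$ with $d_j(v)>\theta$, while $d_j(u)\le\theta$. Thus $E^\theta$ contains all edges of the pairwise disjoint sets $\delta^+(T^\theta),\delta^+(A^\theta_1),\dots,\delta^+(A^\theta_k)$, except those that enter $T^\theta$. By Lemma~\ref{lem:sets} we may apply \eqref{eq:out} to each $A^\theta_i$ and \eqref{eq:net} to $T^\theta$, and we obtain
\[
x(E^\theta)\ \ge\ \sum_{i=1}^k x(\delta^+(A^\theta_i))+x(\delta^+(T^\theta))-x(\delta^-(T^\theta))\ \ge\ k-\beta .
\]

Now fix an edge $e=(u,v)$. It has a copy in every layer, so $d_j(v)\le d_j(u)+c(e)$ for all $j$. Hence $e\in E^\theta$ implies $d_j(u)\le\theta<d_j(u)+c(e)$ for some $j$. By Lemma~\ref{lem:twovalues}, the levels $\theta$ with $e\in E^\theta$ are therefore contained in at most two intervals of length $c(e)$. Altogether,
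\[
(k-\beta)\,\mu\ \le\ \int_0^\mu x(E^\theta)\,d\theta\ \le\ \sum_{e\in E}2c(e)\,x_e\ =\ 2c(x).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:augment} and~\ref{lem:length} together give the merging theorem.

\begin{theorem}\label{thm:merge}
Let $x$ be a fractional $\beta$-cover, and let $k>\beta$ be an integer. Given a $k$-cover of cost $L$, we can find in polynomial time a $(k-1)$-cover of cost at most
\[
L+\frac{2}{k-\beta}\,c(x).
\]
\end{theorem}

One application adds fewer than $k|V|$ edges to the walks, so applying the theorem repeatedly still takes polynomial time.

The factor $\frac{2}{k-\beta}$ cannot be improved for any $k$ and $\beta$, as the following instances show for $N\to\infty$. For $k=2$ and $\beta=1$ they are close relatives of the instances by which \citet{FGS16} showed $\rhopath\ge2$.

\begin{proposition}\label{prop:tight}
Let $k>\beta\ge1$ and $N\ge2$, where $k$ and $N$ are integers. There is an instance with a $k$-cover of cost zero and a fractional $\beta$-cover of cost $\frac{k-\beta}{2}N$ in which every $(k-1)$-cover costs at least $N-1$.
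\end{proposition}

\begin{proof}
Join $s$ and $t$ by $k$ internally disjoint undirected paths of $N$ links each. Replace every link by a forward edge (towards $t$) of cost $0$ and a backward edge of cost $1$. The $k$ forward paths form a $k$-cover of cost zero.

Let $x$ be $\frac12(1+\frac\beta k)$ on forward edges and $\frac12(1-\frac\beta k)$ on backward edges. This is an $s$-$t$-flow of value $\beta$ and cost $\frac{k-\beta}{2}N$. The two edges of a link have total value $1$, and for every nonempty $U\subseteq V\setminus\{s,t\}$ at least two links have exactly one end in $U$. So $x$ is a fractional $\beta$-cover.

In a $(k-1)$-cover, the number of forward minus the number of backward traversals is the same for all links of a path. These $k$ integers sum to $k-1$, so one of them is at most zero. On the corresponding path, every link that is used at all is used backward. At most one of its links is unused, because the vertices between two unused links would not be visited. Hence the cost is at least $N-1$.
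\end{proof}

It remains to combine the merging theorem with Lemma~\ref{lem:price}.

\begin{theorem}\label{thm:main}
The integrality ratios for ATSP and ATSPP satisfy
\[
\rhopath\ \le\ \rhoatsp+2H(\rhoatsp-1)\ \le\ \min\bigl\{\,2\rhoatsp,\ \rhoatsp+2\ln\rhoatsp+1.16\,\bigr\}.
\]
Moreover, if $\alpha$ is algorithmic, then an $s$-$t$-tour of cost at most $(\alpha+2H(\alpha-1))\,\lp$ can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $x$ be an optimum solution of \eqref{eq:pathlp} for $\beta=1$. Take a $k$-cover of cost $L$ as in Lemma~\ref{lem:price}, and apply Theorem~\ref{thm:merge} to it $k-1$ times. The result is an $s$-$t$-tour of cost at most
\[
L+\sum_{j=2}^k\frac{2}{j-1}\,\lp\ =\ L+2H(k-1)\,\lp\ \le\ \bigl(\alpha+2H(\alpha-1)\bigr)\,\lp .
\]
If $\alpha$ is algorithmic, all steps take polynomial time. The choice $\alpha=\rhoatsp$ gives the first inequality of the theorem, and Proposition~\ref{prop:H}(ii) gives the second.
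\end{proof}

\section{Several walks and relaxed cut constraints}\label{sec:further}

We first consider the problem of finding a cheapest $m$-cover for a given integer $m$. Its natural relaxation is \eqref{eq:pathlp} with $\beta=m$; let $\lp_m$ be the value of this LP. \citet{Fri13} obtained the factor $O(\frac1\epsilon\log n)$ when up to $(1+\epsilon)m$ walks may be used. \citet{CT26} improved this to $O(\frac1\epsilon)$, which yields an $O(m)$-approximation with exactly $m$ walks. They modify the algorithm for ATSP so as to avoid merging, and they remark that it is unclear how to remove a single walk at a cost below the order of $m\cdot\lp_m$. Theorem~\ref{thm:merge} does this for at most $2\lp_m$, and it makes both of their bounds logarithmic. (For constant $m$, \citet{Li26} achieves a ratio independent of $m$, measured against an optimum $m$-cover.)

\begin{theorem}\label{thm:multi}
Let $\alpha$ be algorithmic and $0<\epsilon\le1$, and suppose that \eqref{eq:pathlp} is feasible for the integer $\beta=m$. In time polynomial in $m$ and the input size, we can find a cover with at least $m$ and at most $(1+\epsilon)m$ walks and cost at most
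\[
\bigl(2\alpha+1+2\ln\tfrac1\epsilon\bigr)\,\lp_m .
\]
In particular, we can find an $m$-cover of cost at most $(2\alpha+1+2\ln(m+1))\,\lp_m$.
\end{theorem}

\begin{proof}
Let $m':=\lfloor(1+\epsilon)m\rfloor$, and let $x$ be an optimum fractional $m$-cover. Lemma~\ref{lem:feedback} with $\gamma=\lp_m/m$ yields a $k$-cover whose cost $L$ satisfies
\begin{equation}\label{eq:multi}
L+\tfrac km\,\lp_m\ \le\ 2\alpha\,\lp_m .
\end{equation}
If $m\le k\le m'$, we are done. If $k<m$, we add $m-k$ copies of a shortest $s$-$t$-path. Together they cost at most $\lp_m$, because $x$ is an $s$-$t$-flow of value $m$.

If $k>m'$, we apply Theorem~\ref{thm:merge} until $m'$ walks remain. The integer $p:=m'-m+1$ satisfies $p\ge1$ and $p>\epsilon m$. The cost increases by at most $\lp_m$ times
\[
\sum_{j=p}^{k-m}\frac2j\ \le\ 2+2\ln\frac{k-m}{p}\ \le\ 2+2\ln\frac2\epsilon+2\ln\frac{k-m}{2m}\ \le\ 1+2\ln\frac1\epsilon+\frac km ,
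\]
where the last step uses $\ln z\le z-1$ for $z=2$ and for $z=\frac{k-m}{2m}$. With \eqref{eq:multi}, this proves the first claim. For the second, take $\epsilon=\frac1{m+1}$.
\end{proof}

Finally, let $\frac12<\lambda\le1$. Consider \eqref{eq:pathlp} with $\beta=1$, but with the cut constraints weakened to $x(\delta(U))\ge2\lambda$. Let $\rho_\lambda$ be the supremum of the cost of a cheapest $s$-$t$-tour divided by the value of this LP. This quantity is used in the algorithms for directed latency by \citet{FS22} and \citet{BM25}. \citet{FS22} proved $\frac{1}{2\lambda-1}\le\rho_\lambda\le\frac{\psi}{2\lambda-1}$ for a constant $\psi$, and \citet{BM25} state this result with $\psi\le1+32\alpha$ for algorithmic $\alpha$. We determine the leading term exactly.

\begin{theorem}\label{thm:relaxed}
For all $\frac12<\lambda\le1$,
\[
\frac{2}{2\lambda-1}\ \le\ \rho_\lambda\ \le\ \frac{2}{2\lambda-1}+2\rhoatsp+4H(2\rhoatsp-1)\ <\ \frac{2}{2\lambda-1}+40 .
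\]
\end{theorem}

\begin{proof}
Put $\beta:=1/\lambda\in[1,2)$. A vector $x$ is feasible for the weakened LP if and only if $\beta x$ is a fractional $\beta$-cover.

For the lower bound, use Proposition~\ref{prop:tight} with $k=2$. The weakened LP has value at most $\lambda\frac{2-\beta}{2}N=\frac{2\lambda-1}{2}N$, while every $s$-$t$-tour costs at least $N-1$. Let $N\to\infty$.

For the upper bound, let $x$ be an optimum solution of the weakened LP. Apply Lemma~\ref{lem:price} to $\beta x$ with $\alpha=\rhoatsp$, and turn the resulting $k$-cover into an $s$-$t$-tour by Theorem~\ref{thm:merge}. For $j\ge3$, the step from $j$ to $j-1$ walks costs at most $\frac{2}{j-2}\,c(\beta x)$, so these steps cost at most $2H(k-1)\,c(\beta x)$ in total. The step from two walks to one, if it is needed, costs at most $\frac{2}{2-\beta}\,c(\beta x)=\frac{2}{2\lambda-1}\,c(x)$. Thus the $s$-$t$-tour costs at most
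\[
\Bigl(\beta\bigl(\rhoatsp+2H(\beta\rhoatsp-1)\bigr)+\frac{2}{2\lambda-1}\Bigr)\,c(x).
\]
Since $\beta<2$, this gives the second inequality. The third follows from $\rhoatsp\le12.27$ and Proposition~\ref{prop:H}(ii).
\end{proof}

\end{document}
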